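\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\ssupp}{\mathrm{ssupp}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Singularities of non-linear Compton CT data]{Elementary analysis of the singularities of non-linear Compton CT data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the main microlocal theorem of Webber and Holman on a non-linear ray transform, $\Rc$, from Compton Scattering Tomography (CST). For a density $f$ which jumps across a smooth curve, the theorem identifies the strongest singularities of $\Rc f$ with those of the linear Radon transform of $f$. We treat lines transversal to the curve by a change of variables, and tangent lines by the Cauchy--Schwarz inequality. The companion result, on the product of $f$ with the attenuation weight, follows from one splitting into high and low frequencies. No Fourier integral operators or trace theorems are used. The argument also gains half a derivative in the regularity statements, allows rougher smoothing kernels, and removes the curvature conditions.
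\end{abstract}

\maketitle

\noindent\textbf{\textit{Keywords}} - Compton scattering tomography, Sobolev regularity, non-smooth weights

\section{Introduction}

In this paper, we give an elementary proof of the main results of Webber and Holman \cite{WH} on the singularities of attenuated CST data. The data, $\Rc f$, are line integrals of a product $fg$. Here $f=u\chi_\Omega$ is the density, and $g$ is an attenuation weight which depends non-linearly on $f$ and need not be smooth. The model includes a smoothing kernel whose Fourier transform decays at rate $\lambda$. The principle established in \cite{WH} is that the lines tangent to $\partial\Omega$ are those at which the data fail to be in $H^1$.

The proof in \cite{WH} begins with a three-part theorem on products in Sobolev spaces built on Fourier $L^p$ norms, and uses a composition theorem from \cite{BM}. The regularity of $fg$ is then carried over to the data by the microlocal theory of the Radon transform \cite{Q} and a trace theorem. At tangent lines, flat and curved contact are handled separately, the second by differentiating the data. We know of no other proof. Related non-linear transforms have since been studied using conormal distributions \cite{WH2,WK}.

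Our proof for the data does not pass through the microlocal regularity of $fg$. Near a transversal line, $\Rc f$ is an average of $g$, up to a smooth factor and a change of variables, so it is as regular as $g$. Across a tangent line, a shift of size $\delta$ changes the length of the chord by at least $c\sqrt\delta$, whereas an $H^1$ function can only change by $o(\sqrt\delta)$. The second estimate applies both to the data and to the weight, and the contradiction which results covers every order of contact at once. We prove the theorem on $fg$ independently, using the fact that $f$ is bounded in place of the general product theory.

The results correspond as follows. We assume only $\lambda>1/2$ throughout.
\begin{enumerate}
\item Theorems \ref{thm:product} and \ref{thm:transversal} contain \cite[Theorems 4.11 and 4.13]{WH}. They give all Sobolev orders below $\lambda+1/2$, in place of all orders below $\lambda$.
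\item Theorem \ref{thm:tangent} contains \cite[Theorem 4.14]{WH}, which assumes $\lambda>1$ and contact along a segment or at one point of non-zero curvature.
\item Corollary \ref{cor:main} contains \cite[Corollary 4.15]{WH}. It also gives the identity announced in \cite[(4.2)]{WH}, with no exceptional lines.
\item Corollary \ref{cor:unique} gives the boundary determination of \cite[Corollary 4.16]{WH} without its finiteness hypothesis.
\end{enumerate}

Several of the ideas we use come from the literature. In \cite{RZ}, the authors study the linear Radon transform of a piecewise smooth function. They use the implicit function theorem at transversal lines, find square root singularities at generic tangent lines with the help of Sard's theorem, and recover the boundary by a Legendre transform. In \cite{HR1,HR2}, the authors compute directly the singularities of the attenuated Radon transform with piecewise constant attenuation. The frequency splitting in Lemma \ref{lem:product} is a rudimentary form of Bony's paraproduct decomposition \cite{Bony}, and we claim no novelty for that lemma; see also \cite[Theorem 8.3.3]{HorNL}. From \cite{WH} we keep two short steps, both proved again below. These are the Fourier multiplier bound for the V-line transform, and the location of the strong singularities of $fg$ by ruling out all other directions.

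The plan of the paper is the following. Section \ref{sec:defns} fixes notation and lists the textbook facts we need. Section \ref{sec:model} recalls the model. Section \ref{sec:main} contains all of the proofs.

\section{Definitions}\label{sec:defns}

We write $\hat h(\xi)=\int e^{-ix\cdot\xi}h(x)\dd x$ and $\jb{\xi}=(1+|\xi|^2)^{1/2}$. The letters $c$ and $C$ denote positive constants which can vary between occurrences. A function \emph{decays rapidly} in a cone if it is $O(\jb{\xi}^{-N})$ there for every $N$.

\begin{definition}
We say $h\in H^\sigma(\rr^n)$ if $\jb{\xi}^\sigma\hat h\in L^2$, and $h\in H^{\lambda,\infty}(\rr^n)$ if $\jb{\xi}^\lambda\hat h\in L^\infty$. We say $h$ is in $H^\sigma$ \emph{near} $x_0$ if $\psi h\in H^\sigma$ for some $\psi\in C_c^\infty$ with $\psi(x_0)\neq0$. We say $h$ is in $H^\sigma$ \emph{microlocally near} $(x_0,\xi_0)$, where $\xi_0\ne0$, if $\jb{\xi}^\sigma\widehat{\psi h}\in L^2(\Gamma)$ for some such $\psi$ and some open cone $\Gamma\ni\xi_0$. The sets on which these last two properties \emph{fail} are denoted $\ssupp_\sigma(h)$ and $\WF_\sigma(h)$.

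The pair $(x_0,\xi_0)$ lies outside the wavefront set, $\WF(h)$, if $\widehat{\psi h}$ decays rapidly in $\Gamma$ for some such $\psi$ and $\Gamma$. The singular support is denoted $\ssupp(h)$.
\end{definition}

In the notation of \cite{WH}, $\WF_\sigma=\WF\setminus\WF^\sigma$, and $\ssupp_\sigma=\ssupp\setminus\ssupp^\sigma$ for real functions of one variable. In two variables we read \cite[(4.2)]{WH} as its authors do in their conclusion, namely as a statement about the points where the data are not locally in $H^1$.

We use the following standard facts.
\begin{itemize}
\item[(F1)] If $\sigma>1$ and $q\in H^\sigma(\rr^2)$, then $\|\hat q\|_{L^1}\le C\|q\|_{H^\sigma}$, so $q$ is bounded and continuous. Also $\|q_1q_2\|_{H^\sigma}\le C\|q_1\|_{H^\sigma}\|q_2\|_{H^\sigma}$, by Young's inequality and $\jb{\xi}^\sigma\le C(\jb{\xi-\eta}^\sigma+\jb{\eta}^\sigma)$.
\item[(F2)] $H^\sigma_\loc$ is preserved by diffeomorphisms and by multiplication by smooth functions \cite[Appendix B]{HorIII}.
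\item[(F3)] If $h$ is in $H^\sigma$ microlocally near $(x_0,\xi)$ for all $\xi\ne0$, then $h$ is in $H^\sigma$ near $x_0$ \cite[Theorem 18.1.31]{HorIII}.
\item[(F4)] If $\Omega$ is a compact domain with smooth boundary and $u$ is smooth, then $u\chi_\Omega\in H^\alpha$ for all $\alpha<1/2$ \cite[page 92]{Nat}. Further, $\WF(u\chi_\Omega)$ is contained in the set of non-zero normals to $\partial\Omega$ \cite[Section 8.2]{HorI}.
\item[(F5)] The critical values of a smooth map between manifolds form a null set (Sard's theorem \cite{Milnor}).
\end{itemize}

\section{The scanning geometry and physical model}\label{sec:model}

In this section, we recall the transform introduced in \cite{WH}. Let $B$ be the open unit disk, and set
\[
\Theta=(\cos\theta,\sin\theta),\qquad \Theta^\perp=(-\sin\theta,\cos\theta),\qquad L(s,\theta)=\{x : x\cdot\Theta=s\}.
\]
A photon which scatters at $x\in L(s,\theta)$ through the fixed angle $\omega$ is attenuated along two rays from $x$. Their unit directions, $\Phi$ and $\Phi'$, have polar angles $\theta+\pi/2-\omega$ and $\theta-\pi/2$. For real constants $a,b$ and $\nu>0$, the V-line transform and the attenuation weight are
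\begin{equation}\label{eq:weight}
\mathcal{V}f(x,\theta)=\int_0^\nu\big[af(x+t\Phi)+bf(x+t\Phi')\big]\dd t,\qquad v=\varphi*\mathcal{V}f,\qquad g=e^{-v},
\end{equation}
where the convolution is in $x$. The kernel $\varphi$ accounts for the size of the source and detector. As in \cite[Section 4.3]{WH}, we work with rays of finite length. For a kernel supported in $\{|x|\le r\}$, any $\nu\ge2+r$ gives the same weight on $B$ as infinite rays.

The non-linear data and their linear counterpart are
\begin{equation}\label{eq:data}
\Rc f(s,\theta)=\int_{L(s,\theta)}wfg\dd l,\qquad R_wf(s,\theta)=\int_{L(s,\theta)}wf\dd l .
\end{equation}
Here $w=w(x,\theta)$ is smooth, is positive for $x\in B$, and absorbs the constant physical factors. Note that $R_w$ is the case $a=b=0$ of $\Rc$.

We make two standing assumptions.
\begin{enumerate}
\item $f=u\chi_\Omega$, where $u\in C^\infty(\rr^2)$ is real and $\Omega\subset B$ is a compact domain with smooth boundary. We do not require $\Omega$ to be connected or simply connected.
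\item $\varphi\in L^1(\rr^2)\cap H^{\lambda,\infty}(\rr^2)$ is real, and $\lambda>1/2$.
\end{enumerate}
It is convenient to set $G=wug$, so that $\Rc f(s,\theta)$ is the integral of $G(\cdot,\theta)$ over $L(s,\theta)\cap\Omega$.

\section{Main microlocal theorem}\label{sec:main}

In this section, we prove that, when $u>0$,
\begin{equation}\label{eq:main}
\ssupp_1(\Rc f)=\Tc=\ssupp(R_wf),\qquad \Tc=\{(s,\theta): L(s,\theta)\text{ is tangent to }\partial\Omega\},
\end{equation}
together with the finer statements for fixed $\theta$. Subsection \ref{sec:data}, on the data, does not depend on subsection \ref{sec:product}.

\subsection{Smoothness of the weight}
The next lemma is all that we will need to know about $g$.

\begin{lemma}\label{lem:weight}
For each $\theta$, the function $g(\cdot,\theta)$ is positive, continuous, and in $H^\sigma_\loc(\rr^2)$ for all $\sigma<\lambda+1/2$. As a function of $(x,\theta)$, $g$ is in $H^1_\loc$.
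\end{lemma}

\begin{proof}
Since $\lambda>1/2$, we may take $\sigma>1$. The Fourier transform of $v$ in $x$ is $m\hat\varphi\hat f$, where
\[
m(\xi,\theta)=\int_0^\nu\big[ae^{it\Phi\cdot\xi}+be^{it\Phi'\cdot\xi}\big]\dd t,\qquad |m|\le C,\qquad|\partial_\theta m|\le C|\xi|.
\]
By (F4), $f\in H^{\sigma-\lambda}$, so $\jb{\xi}^\sigma\hat\varphi\hat f\in L^2$. Thus $v(\cdot,\theta)\in H^\sigma$ and $\partial_\theta v(\cdot,\theta)\in L^2$, uniformly in $\theta$. By (F1), $v(\cdot,\theta)$ is continuous and the series $g-1=\sum_{k\ge1}(-v)^k/k!$ converges in $H^\sigma(\rr^2)$. Finally, $v$ is bounded and is in $H^1_\loc$ in $(x,\theta)$, so the last claim follows from the chain rule.
\end{proof}

\subsection{Regularity of the product $fg$}\label{sec:product}

\begin{lemma}\label{lem:product}
Let $p\in L^\infty(\rr^2)$ have compact support, and let $q\in H^\sigma(\rr^2)$ with $\sigma>1$. If $\hat p$ decays rapidly in an open cone containing $\xi_0$, then $\jb{\xi}^\sigma\widehat{pq}\in L^2(\Gamma)$ for some open cone $\Gamma\ni\xi_0$.
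\end{lemma}

\begin{proof}
Choose $\Gamma$ and $\epsilon\in(0,1/2)$ so that $\xi-\eta$ lies in the given cone whenever $\xi\in\Gamma$ and $|\eta|\le\epsilon|\xi|$. For $r\ge1$, write $q=q_r+q^r$, where $\widehat{q_r}$ is the restriction of $\hat q$ to $\{|\eta|\le\epsilon r\}$. On $\Gamma_r=\{\xi\in\Gamma:|\xi|\ge r\}$, we have
\[
|\widehat{pq_r}(\xi)|\le\int_{|\eta|\le\epsilon r}|\hat p(\xi-\eta)||\hat q(\eta)|\dd\eta\le C_N|\xi|^{-N}\|\hat q\|_{L^1}.
\]
Also $\|pq^r\|_{L^2}\le\|p\|_{L^\infty}\|q^r\|_{L^2}$. Fixing $N>\sigma+1$ and using Plancherel's theorem, we get
\[
\int_{\Gamma_r}|\widehat{pq}|^2\dd\xi\le Cr^{2-2N}+C\int_{|\eta|>\epsilon r}|\hat q|^2\dd\eta .
\]
Multiplying by $r^{2\sigma-1}$ and integrating over $r\ge1$ gives
\[
\int_{\Gamma_1}(|\xi|^{2\sigma}-1)|\widehat{pq}|^2\dd\xi\le C+C\|q\|_{H^\sigma}^2 .
\]
Since $pq\in L^2$, this is the claim.
\end{proof}

\begin{theorem}\label{thm:product}
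Fix $\theta$ and write $g=g(\cdot,\theta)$. If $(x_0,\xi_0)\notin\WF(f)$, then $fg$ is in $H^\sigma$ microlocally near $(x_0,\xi_0)$ for all $\sigma<\lambda+1/2$. If $u>0$, then
\[
\WF_{1/2}(fg)=\WF(f).
\]
\end{theorem}

\begin{proof}
For the first claim, take $\sigma>1$ and apply Lemma \ref{lem:product} to $p=\psi f$ and $q=\psi_1g$. Here $\psi$ is the cutoff in the definition of $\WF(f)$, and $\psi_1\in C_c^\infty$ equals $1$ on its support. In particular, $\WF_{1/2}(fg)\subset\WF(f)$.

Now let $u>0$, and let $n$ be the inward unit normal at a point $x_0\in\partial\Omega$. By (F4), it remains to show that $(x_0,\pm n)\in\WF_{1/2}(fg)$. Suppose that $h=\psi fg\in H^{1/2}$ for a cutoff with $\psi(x_0)\ne0$. Since $|e^{i\delta n\cdot\xi}-1|^2\le2\delta|\xi|$, dominated convergence gives
\[
\frac1\delta\|h(\cdot+\delta n)-h\|_{L^2}^2=\frac1{(2\pi)^2}\int\frac{|e^{i\delta n\cdot\xi}-1|^2}{\delta}|\hat h|^2\dd\xi\to0\qquad\text{as }\delta\to0^+.
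\]
However, the points $y-\tau n$, with $y$ in a fixed short arc of $\partial\Omega$ about $x_0$ and $0<\tau<\delta$, fill a set of area $c\delta$. On this set $h=0$ and $|h(\cdot+\delta n)|\ge c$, which is a contradiction.

Thus $fg$ is not in $H^{1/2}$ near $x_0$, and by (F3), $(x_0,\xi)\in\WF_{1/2}(fg)$ for some unit vector $\xi$. The first claim and (F4) force $\xi=\pm n$. Both signs occur because $fg$ is real.
\end{proof}

\subsection{Singularities of the data}\label{sec:data}

We first consider transversal lines.

\begin{theorem}\label{thm:transversal}
Let $(s_0,\theta_0)\notin\Tc$. Then $\Rc f(\cdot,\theta_0)$ is in $H^\sigma$ near $s_0$ for all $\sigma<\lambda+1/2$. In both variables, $\Rc f$ is in $H^1$ and $R_wf$ is smooth near $(s_0,\theta_0)$.
\end{theorem}

\begin{proof}
By compactness and the implicit function theorem, for $(s,\theta)$ near $(s_0,\theta_0)$ the set $\{t:s\Theta+t\Theta^\perp\in\Omega\}$ is a union of finitely many disjoint intervals $[t_j,t_j+\ell_j]$, where $t_j$ and $\ell_j>0$ are smooth in $(s,\theta)$. Therefore
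\[
\Rc f(s,\theta)=\sum_j\int_0^1K_j(s,\theta,\tau)\dd\tau,\qquad K_j=\ell_j\,G\big(s\Theta+(t_j+\tau\ell_j)\Theta^\perp,\theta\big).
\]
The map $(s,\tau)\mapsto s\Theta+(t_j+\tau\ell_j)\Theta^\perp$ is a diffeomorphism onto its image, and depends smoothly on $\theta$. By (F2) and Lemma \ref{lem:weight}, $K_j$ is in $H^\sigma_\loc$ for $\theta=\theta_0$, and in $H^1_\loc$ in all three variables.

Integration over $\tau\in[0,1]$ preserves this regularity. Indeed, for $\sigma\ge0$, the Cauchy--Schwarz inequality and Plancherel's theorem in $\tau$ give
\[
\Big\|\int_0^1K(\cdot,\tau)\dd\tau\Big\|_{H^\sigma(\rr^k)}^2\le\int_\rr\|K(\cdot,\tau)\|_{H^\sigma(\rr^k)}^2\dd\tau\le C\|K\|_{H^\sigma(\rr^{k+1})}^2 ,
\]
and we apply this to $K_j$ times a cutoff, with $k=1$ or $2$. In the case of $R_wf$, the $K_j$ are smooth.
\end{proof}

We now turn to tangent lines.

\begin{theorem}\label{thm:tangent}
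Let $u>0$ and $(s_0,\theta_0)\in\Tc$, and let $T$ be the set of points where $L(s_0,\theta_0)$ is tangent to $\partial\Omega$. Suppose that the inward unit normal is the same at all points of $T$, as is automatic when $T$ is a point or a segment. Then $\Rc f(\cdot,\theta_0)$ is not in $H^1$ near $s_0$.
\end{theorem}

\begin{proof}
Fix $\theta=\theta_0$ and use coordinates $x=(s_0\pm s)\Theta+t\Theta^\perp$, with the sign chosen so that $s$ increases along the inward normal on $T$. Writing $\chi=\chi_\Omega$, the data are
\[
F(s)=\int_{-1}^1\chi(s,t)G(s,t)\dd t .
\]
If $F$ were in $H^1$ near $0$, then, as $\delta\to0^+$ outside a null set,
\begin{equation}\label{eq:small}
|F(\delta)-F(-\delta)|\le\sqrt{2\delta}\,\|F'\|_{L^2(-\delta,\delta)}=o(\sqrt\delta).
\end{equation}
By Lemma \ref{lem:weight}, $G$ is continuous and locally in $H^1$. So the same estimate on $Q_\delta=(-\delta,\delta)\times(-1,1)$ gives
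\[
\int_{-1}^1|G(\delta,t)-G(-\delta,t)|\dd t\le2\sqrt\delta\,\|\partial_sG\|_{L^2(Q_\delta)}=o(\sqrt\delta).
\]
Let $E_\delta^\pm=\{t:\chi(\delta,t)-\chi(-\delta,t)=\pm1\}$. Since $G$ is locally bounded and $G\ge c$ on $\Omega$,
\begin{equation}\label{eq:large}
\begin{split}
F(\delta)-F(-\delta)&=\int_{-1}^1\big[\chi(\delta,t)-\chi(-\delta,t)\big]G(\delta,t)\dd t+o(\sqrt\delta)\\
&\ge c|E_\delta^+|-C|E_\delta^-|+o(\sqrt\delta).
\end{split}
\end{equation}

Near any point $(0,t_0)\in T$, we have $\Omega=\{s\ge\gamma(t)\}$ with $|\gamma(t)|\le C(t-t_0)^2$. Hence $E_\delta^+$ contains every $t$ with $C(t-t_0)^2<\delta$, and $|E_\delta^+|\ge c\sqrt\delta$ for small $\delta$.

To bound $E^-_\delta$, cover $\{0\}\times[-1,1]$ by finitely many open rectangles centered on it, chosen as follows. About a point of $T$, or a point off $\partial\Omega$, take a rectangle in which $\chi$ is non-decreasing in $s$. For small $\delta$, this contributes nothing to $E_\delta^-$. Any other point is a transversal crossing, and we take a rectangle in which $\Omega$ is one side of a Lipschitz graph $t=\beta(s)$. This contributes only values of $t$ between $\beta(-\delta)$ and $\beta(\delta)$. Hence $|E_\delta^-|\le C\delta$.

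Now \eqref{eq:large} gives $F(\delta)-F(-\delta)\ge c\sqrt\delta$ for all small $\delta$, contrary to \eqref{eq:small}.
\end{proof}

\begin{remark}
The condition on the normals prevents cancellation. If $G=1$, and $\Omega$ is $\{s\ge t^2\}$ near one point of $T$ and $\{s\le(t-1/2)^2\}$ near another, then the two square root terms in $F$ cancel exactly.
\end{remark}

Together, the last two theorems give the main result.

\begin{corollary}\label{cor:main}
Let $u>0$, let $\Tc_\theta=\{s:(s,\theta)\in\Tc\}$, and let $\Pi_\theta$ be the set of $s\in\Tc_\theta$ for which the inward normal is the same at all points of tangency of $L(s,\theta)$. Then, for every $\theta$,
\begin{equation}\label{eq:slices}
\Pi_\theta\subset\ssupp_1\big(\Rc f(\cdot,\theta)\big)\subset\Tc_\theta ,
\end{equation}
and the three sets are equal for almost every $\theta$. Moreover, \eqref{eq:main} holds.
\end{corollary}

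\begin{proof}
The inclusions are Theorems \ref{thm:tangent} and \ref{thm:transversal}. Consider the map $(x,y)\mapsto(x-y)/|x-y|\in S^1$ on pairs of distinct points of $\partial\Omega$. If $L(s,\theta)$ is tangent at both $x$ and $y$, then $(x,y)$ is a critical point, with critical value $\pm\Theta^\perp$. By (F5), for almost every $\theta$ there is no such line, and then $\Pi_\theta=\Tc_\theta$.

By Theorem \ref{thm:transversal}, both singular supports in \eqref{eq:main} lie in $\Tc$. Conversely, let $U$ be an open neighborhood of $(s_0,\theta_0)\in\Tc$. Start at a point of tangency and move along $\partial\Omega$. A closed curve is not straight, so there is a last moment up to which the tangent line has remained $L(s_0,\theta_0)$. Just after this moment, the tangent line is still in $U$, and its angle sweeps out an interval of positive length. For almost every $\theta$ in this interval, $\Rc f(\cdot,\theta)$ fails to be in $H^1$ near some $s$ with $(s,\theta)\in U$. By Fubini's theorem, $\Rc f\notin H^1(U)$. Taking $a=b=0$ gives the same for $R_wf$.
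\end{proof}

\subsection{Uniqueness of the boundary}

The proof of the main theorem is now complete. We add its application to uniqueness, for which we use the Legendre transform as in \cite{RZ}.

\begin{corollary}\label{cor:unique}
Let $f_i=u_i\chi_{\Omega_i}$, $i=1,2$, be as in section \ref{sec:model}, with $u_i>0$. If $\Rc f_1=\Rc f_2$, then $\partial\Omega_1=\partial\Omega_2$.
\end{corollary}

\begin{proof}
By \eqref{eq:main}, the two boundaries have the same set $\Tc$. Let $S_i$ be the closure of the set of points of $\partial\Omega_i$ with non-zero curvature.

By (F5), applied to the Gauss maps, for almost every $\theta$ the curvature is non-zero at all points of either boundary with normal $\pm\Theta$. Near such an angle, these points of $\partial\Omega_i$ are given by finitely many smooth functions $x_{ij}(\theta)$. For each $i$, $\Tc$ is then the union of the graphs of the functions $\rho_{ij}=x_{ij}\cdot\Theta$. Since $x_{ij}'\cdot\Theta=0$, we have
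\[
x_{ij}=\rho_{ij}\Theta+\rho_{ij}'\Theta^\perp .
\]
Each $\rho_{1j}$ agrees with some fixed $\rho_{2k}$ along a sequence of distinct angles tending to $\theta$. The two functions therefore have the same value and derivative at $\theta$, and $x_{1j}(\theta)=x_{2k}(\theta)$. The points obtained in this way are dense in $S_1$, so $S_1\subset S_2$. By symmetry, $S_1=S_2=:S$.

Each component $I$ of $\partial\Omega_1\setminus S$ is an open line segment. Let $x\in S$ be one of its endpoints. As $x$ is a limit of other points of $S$, the two boundaries have the same tangent line at $x$, and both are graphs over it near $x$. On one side of $x$ the first graph is part of $I$, so $S$ has no points near $x$ on that side. The second graph thus has zero curvature there. It follows that $\partial\Omega_2$ leaves $x$ along $I$ and stays straight until it meets $S$, so $I\subset\partial\Omega_2$. Hence $\partial\Omega_1\subset\partial\Omega_2$, and the reverse inclusion follows by symmetry.
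\end{proof}

\section{Conclusion}

We have proved the main microlocal results of \cite{WH}, in a stronger form, from textbook facts about Sobolev spaces and Sard's theorem. The physical model enters only through Lemma \ref{lem:weight}, so the results hold for any weight with the properties stated there. The general product theorem \cite[Theorem 4.8]{WH} is bypassed rather than reproved, and we have not revisited the recovery of a constant density value. The point source model, $\varphi=\delta$, lies outside Lemma \ref{lem:weight} and is not addressed here.

\begin{thebibliography}{99}

\bibitem{Bony}
J.-M. Bony.
\newblock Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 14(2):209--246, 1981.

\bibitem{BM}
H.~Brezis and P.~Mironescu.
\newblock Composition in fractional Sobolev spaces.
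\newblock {\em Discrete Contin. Dynam. Systems}, 7(2):241--246, 2001.

\bibitem{HR1}
S.~Holman and P.~Richardson.
\newblock Emission tomography with a multi-bang assumption on attenuation.
\newblock arXiv:2001.04190, 2020.

\bibitem{HR2}
S.~Holman and P.~Richardson.
\newblock Simultaneous recovery of attenuation and source density in SPECT.
\newblock arXiv:2206.10208, 2022.

\bibitem{HorNL}
L.~H\"ormander.
\newblock {\em Lectures on nonlinear hyperbolic differential equations}.
\newblock Springer, Berlin, 1997.

\bibitem{HorI}
L.~H\"ormander.
\newblock {\em The analysis of linear partial differential operators I}.
\newblock Springer, Berlin, 2003.

\bibitem{HorIII}
L.~H\"ormander.
\newblock {\em The analysis of linear partial differential operators III}.
\newblock Springer, Berlin, 2007.

\bibitem{Milnor}
J.~W. Milnor.
\newblock {\em Topology from the differentiable viewpoint}.
\newblock University Press of Virginia, 1965.

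\bibitem{Nat}
F.~Natterer.
\newblock {\em The mathematics of computerized tomography}.
\newblock SIAM, 2001.

\bibitem{Q}
E.~T. Quinto.
\newblock Singularities of the X-ray transform and limited data tomography in $\rr^2$ and $\rr^3$.
\newblock {\em SIAM J. Math. Anal.}, 24:1215--1225, 1993.

\bibitem{RZ}
A.~G. Ramm and A.~I. Zaslavsky.
\newblock Singularities of the Radon transform.
\newblock {\em Bull. Amer. Math. Soc.}, 28(1):109--115, 1993.

\bibitem{WH}
J.~W. Webber and S.~Holman.
\newblock Microlocal analysis of non-linear operators arising in Compton CT.
\newblock arXiv:2507.19791, 2025.

\bibitem{WH2}
J.~W. Webber and S.~Holman.
\newblock Microlocal analysis of a non-linear cone transform and applications to Compton camera imaging.
\newblock arXiv:2608.03909, 2026.

\bibitem{WK}
J.~W. Webber and A.~Katsevich.
\newblock Microlocal analysis of non-linear artifacts in cone beam CT.
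\newblock arXiv:2608.19233, 2026.

\end{thebibliography}

\end{document}
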